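# The exact strength of Hiraguchi's removal theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Hiraguchi's inequality $\dim P\le \dim(P\setminus\{z\})+1$ is equivalent over $\mathsf{RCA}_0$ to the disjunction of weak König's lemma and $\Sigma^0_2$ induction. Marcone and Volpi proved the inequality from either disjunct, but obtained no lower bound for it. More generally, we determine the strength of every bound between $n+1$ and $2n$ for adding a point to a poset of dimension at most $n$. We also show that chain removal implies weak König's lemma even when its conclusion is weakened to "$P$ has finite dimension".

## 1. Introduction

A *realizer of size $m$* for a poset $P$ is a sequence of $m$ linear extensions whose intersection is the order of $P$. Repetitions are allowed. Following Marcone and Volpi [MV], in second-order arithmetic we write $\dim P\le m$ to mean that such a realizer exists. For $n,m\geq 1$, consider the statement

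> $\mathsf D(n,m)$: for every poset $P$ and every $z\in P$, if $\dim(P\setminus\{z\})\le n$, then $\dim P\le m$.

Hiraguchi's point removal theorem [Hi] is $\mathsf{DB_p}:\ \forall n\ge1\ \mathsf D(n,n+1)$. His chain removal theorem says that removing a chain lowers the dimension by at most two.

### Previous results

Marcone and Volpi introduced two auxiliary principles. The principle $\mathsf{DB_p^+}$ strengthens $\mathsf{DB_p}$ by requiring the first $n-1$ orders of the new realizer to extend the first $n-1$ orders of a given realizer of $P\setminus\{z\}$. The principle $\mathsf{LS}^*$ says that finitely many separation problems in linear orders can be solved simultaneously (see Section 2). They proved the following over $\mathsf{RCA}_0$.

1. The chain removal theorem, and its versions $\mathsf{DBi}_n$ and $\mathsf{DBc}_n$ for $n$ chains, are equivalent to weak König's lemma, $\mathsf{WKL}$ [MV, Theorem 1].
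2. $\mathsf{DB_p^+}$ is equivalent to $\mathsf{LS}^*$. It follows from $\mathsf{WKL}\vee\mathsf I\Sigma^0_2$, but not from $\mathsf B\Sigma^0_2$. The assertion that it is computably true is equivalent to $\mathsf I\Sigma^0_2$ [MV, Theorem 2 and Section 5].

To our knowledge these are the best previous results. They leave open the exact strength of $\mathsf{DB_p^+}$, and even whether $\mathsf{DB_p}$ is provable in $\mathsf{RCA}_0$.

### New results

**Theorem A.** *Over $\mathsf{RCA}_0$, each of $\mathsf{DB_p}$, $\mathsf{DB_p^+}$ and $\mathsf{LS}^*$ is equivalent to $\mathsf{WKL}\vee\mathsf I\Sigma^0_2$. In particular, $\mathsf{RCA}_0+\mathsf B\Sigma^0_2$ does not prove $\mathsf{DB_p}$.*

Other equivalents of this disjunction were found by Friedman, Simpson and Yu [FSY] and by Belanger [Be].

Theorem A comes from a finer result. Write $[n]=\{0,\dots,n-1\}$. For $h\le n$, consider the following partial form of strong collection.

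> $\mathsf S(n,h)$: for every $\Pi^0_1$ formula $\theta(j,x)$ there are $H\subseteq[n]$ with $|H|=h$ and a number $b$ such that
> $$\forall j\in H\ \bigl(\exists x\,\theta(j,x)\to\exists x<b\ \theta(j,x)\bigr).$$

Parameters are allowed in $\theta$. Quantifying over a set coding the matrix of $\theta$ makes $\mathsf S(n,h)$ a single formula.

**Theorem B.** *$\mathsf{RCA}_0$ proves that, for all $h<n$,*
$$\mathsf D(n,2n-h)\ \longleftrightarrow\ \mathsf{WKL}\vee\mathsf S(n,h).$$

This shows how much of Hiraguchi's theorem survives in weak systems. Let $\mathsf{GPHP}(\Sigma^0_2)$ be Kaye's generalized pigeonhole principle [Ka] for $\Sigma^0_2$ formulas: for every $h$ there is $k$ such that no $\Sigma^0_2$ formula defines an injection $[k]\to[h]$.

**Theorem C.**

1. *For each standard $c$, $\mathsf{RCA}_0$ proves $\forall n>c\ \mathsf D(n,2n-c)$.*
2. *Over $\mathsf{RCA}_0$, the statement $\forall c\,\exists n>c\ \mathsf D(n,2n-c)$ is equivalent to $\mathsf{WKL}\vee\mathsf{GPHP}(\Sigma^0_2)$. It is not provable in $\mathsf{RCA}_0$.*
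3. *For each standard $c\ge1$, $\mathsf{RCA}_0+\mathsf B\Sigma^0_2$ proves $\forall n\ge1\ \mathsf D(n,n+\lceil n/c\rceil)$.*
4. *Over $\mathsf{RCA}_0$, the statement $\forall c\ge1\,\exists n\ge c\ \mathsf D(n,n+\lceil n/c\rceil)$ is equivalent to $\mathsf{WKL}\vee\mathsf I\Sigma^0_2$. It is not provable in $\mathsf{RCA}_0+\mathsf B\Sigma^0_2$.*

Informally, $\mathsf{RCA}_0$ gives the bound $2n-O(1)$ and no better. Adding $\mathsf B\Sigma^0_2$ gives $(1+\varepsilon)n+1$ for every fixed $\varepsilon>0$. A bound $n+o(n)$ already has the full strength of the bound $n+1$.

For chains, no numerical bound is needed for the reversal.

**Theorem D.** *Over $\mathsf{RCA}_0$, $\mathsf{WKL}$ is equivalent to*

> $\mathsf{FC}$: *if $C$ is a chain in a poset $P$ and $\dim(P\setminus C)\le2$, then $\dim P\le m$ for some $m$.*

Each of $\mathsf{DBi}_n$ and $\mathsf{DBc}_n$ implies $\mathsf{FC}$, by taking all chains but one to be empty. So Theorem D strengthens all the reversals in [MV, Theorem 1]. The number $2$ is optimal (Remark 6.4).

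Computable posets of finite dimension with no finite computable realizer go back to Kierstead, McNulty and Trotter [KMT]. The additional difficulty in Theorem D is that $m$ may be nonstandard. This can destroy a reversal: Dorais, Hirst and Shafer [DHS] showed that the existence of bounded diagonally non-recursive functions, with an unspecified bound, implies $\mathsf{WKL}$ under $\mathsf I\Sigma^0_2$ but not under $\mathsf B\Sigma^0_2$. We obtain the necessary induction from the proof of Theorem A.

## 2. Preliminaries

We work in $\mathsf{RCA}_0$ unless we say otherwise. A sequence of sets is coded by a single set, and a finite set is coded by a number. We use the following standard facts [Si, HP].

- Induction, the least number principle and bounded comprehension hold for $\Sigma^0_1$ and $\Pi^0_1$ formulas.
- $\mathsf B\Sigma^0_1$ holds, so both classes are closed under bounded quantification.
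- *Strong $\Sigma^0_1$ collection* holds: for $\Sigma^0_1$ formulas $\varphi$,
$$\forall n\,\exists b\,\forall j<n\ \bigl(\exists x\,\varphi(j,x)\to\exists x<b\ \varphi(j,x)\bigr).$$
- $\mathsf I\Sigma^0_2$ is equivalent to bounded $\Sigma^0_2$ comprehension, and it implies $\mathsf B\Sigma^0_2$.

When $n$ and a $\Pi^0_1$ formula $\theta$ are fixed, we call $x$ a *witness for $j$* if $\theta(j,x)$ holds. For every $b$, the finite sets
$$W_b=\{(j,x)\in[n]\times[b]:\theta(j,x)\},\qquad D_b=\{j<n:\exists x<b\ \theta(j,x)\}$$
exist.

**Lemma 2.1.** *$\mathsf I\Sigma^0_2$ is equivalent to $\forall n\,\mathsf S(n,n)$.*

*Proof.* Under $\mathsf I\Sigma^0_2$, the set of $j<n$ that have a witness exists, and $\mathsf B\Sigma^0_2$ gives the required bound. Conversely, $\mathsf S(n,n)$ gives $b$ with $D_b=\{j<n:\exists x\,\theta(j,x)\}$. This yields bounded $\Sigma^0_2$ comprehension. ∎

For independence results we use another standard fact. If $M\models\mathrm I\Sigma_1$, then $M$ with its $\Delta_1$-definable sets is a model of $\mathsf{RCA}_0+\neg\mathsf{WKL}$. Taking $M\models\mathrm B\Sigma_2+\neg\mathrm I\Sigma_2$ shows that
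$$\mathsf{RCA}_0+\mathsf B\Sigma^0_2\nvdash\mathsf{WKL}\vee\mathsf I\Sigma^0_2.\tag{1}$$

A *separation instance* is a triple $(L,I,F)$, where $L$ is a linear order, $I,F\subseteq L$, and every element of $I$ is strictly below every element of $F$. A *weak separator* is a set $B\subseteq L$ such that

- $x\in B$ whenever $x\le_L i$ for some $i\in I$, and
- $x\notin B$ whenever $f\le_L x$ for some $f\in F$.

A *separator* is a downward closed set containing $I$ and disjoint from $F$. Every separator is a weak separator. For $h\le n$, define

> $\mathsf L(n,h)$: for every sequence $(L_j,I_j,F_j)_{j<n}$ of separation instances, there are $H\subseteq[n]$ with $|H|=h$ and a sequence $(B_j)_{j\in H}$ of separators for the corresponding instances.

Let $\mathsf L^-(n,h)$ be the same statement with weak separators. The principle $\mathsf{LS}^*$ is $\forall n\,\mathsf L(n,n)$.

## 3. Point removal is separation

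We show that saving $h$ orders from the bound $2n$ is equivalent to solving $h$ out of $n$ separation instances. The first direction adapts the usual proof of Hiraguchi's theorem, as presented in [MV, Theorem 5.3].

**Lemma 3.1.** *For $h<n$, $\mathsf L(n,h)$ implies $\mathsf D(n,2n-h)$. Also, $\mathsf{LS}^*$ implies $\mathsf{DB_p^+}$.*

*Proof.* Let $(L_j)_{j<n}$ realize $Q=P\setminus\{z\}$. Put $I=\{x:x<_Pz\}$ and $F=\{x:z<_Px\}$. Apply $\mathsf L(n,h)$ to the instances $(L_j,I,F)$, obtaining $H$ and $(B_j)_{j\in H}$.

For $j\in H$, extend $L_j$ by inserting $z$ between $B_j$ and its complement. For $j\notin H$, form the two orders
$$I<z<Q\setminus I,\qquad\qquad Q\setminus F<z<F,$$
with each displayed part ordered by $L_j$. Since $I$ is downward closed and $F$ is upward closed in $P$, these $h+2(n-h)$ orders are linear extensions of $P$.

Suppose $j\notin H$ and $x<_{L_j}y$. The first order reverses this pair only if $y\in I$, and the second only if $x\in F$. These cannot both hold, since they would give $y<_Px$. Thus every comparison made by an old order is made by a new one.

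Finally, some $j<n$ lies outside $H$. Its two orders put each point incomparable with $z$ on opposite sides of $z$. So the new orders realize $P$.

Under $\mathsf{LS}^*$ we may take $H=[n-1]$, which gives $\mathsf{DB_p^+}$. ∎

For the converse, we must extract separators from a realizer that has no prescribed relation to the original one. We do this by replacing each pair $(a_j,b_j)$ of the standard $n$-dimensional poset by two copies of a linear order.

**Lemma 3.2.** *For $h<n$, $\mathsf D(n,2n-h)$ implies $\mathsf L(n,h)$.*

*Proof.* The case $h=0$ is trivial, so assume $n\ge2$. Let $(L_j,I_j,F_j)_{j<n}$ be given, and write $<_j$ for the order of $L_j$. By adding to each $L_j$ a new top element outside $I_j\cup F_j$, we may assume that all $L_j$ are nonempty.

The poset $P$ consists of a point $z$ and points $a_{j,x},b_{j,x}$ for $j<n$ and $x\in L_j$. Its strict comparabilities are exactly the following:
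$$
\begin{aligned}
a_{j,x}<_Pb_{k,y}&\iff j\ne k,\ \text{ or }\ j=k\text{ and }x<_jy;\\
a_{j,x}<_Pz&\iff x\in I_j;\\
z<_Pb_{j,x}&\iff x\in F_j.
\end{aligned}
$$
The only case of transitivity to check is $a_{j,x}<_Pz<_Pb_{k,y}$. Here either $j\ne k$, or $j=k$ and $x<_jy$ because $x\in I_j$ and $y\in F_j$.

*A realizer of $P\setminus\{z\}$ of size $n$.* For $j<n$, let $K_j$ be the linear order with these three consecutive parts:

1. the points $a_{k,x}$ with $k\ne j$, ordered first by $k$ and then by the reverse of $<_k$;
2. the points $a_{j,x},b_{j,x}$, ordered by $<_j$ on $x$, with $b_{j,x}$ immediately before $a_{j,x}$;
3. the points $b_{k,x}$ with $k\ne j$, ordered first by $k$ and then by the reverse of $<_k$.

Each $K_j$ is a linear extension of $P\setminus\{z\}$. Two $a$-points with different first indices $j,k$ are ordered oppositely by $K_j$ and $K_k$. Two $a$-points with the same first index $j$ are ordered oppositely by $K_j$ and any other $K_k$. The same holds for $b$-points. The remaining incomparable pairs are $a_{j,x},b_{j,y}$ with $y\le_jx$. Here $K_j$ puts $b_{j,y}$ first, and every other $K_k$ puts $a_{j,x}$ first. So $(K_j)_{j<n}$ is a realizer.

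*Extracting separators.* By hypothesis, $P$ has a realizer $(R_i)_{i<2n-h}$. Say that $i$ *serves* $j$ if $b_{j,x}<_{R_i}a_{j,x}$ for some $x\in L_j$. By bounded $\Sigma^0_1$ comprehension, this relation is a finite set.

Every $j$ is served, since $a_{j,x}$ and $b_{j,x}$ are incomparable. No $i$ serves two different indices $j,k$, since otherwise $R_i$ would contain a cycle
$$b_{j,x}<a_{j,x}<b_{k,y}<a_{k,y}<b_{j,x}.$$
If $u$ indices are served exactly once, it follows that $u+2(n-u)\le2n-h$, so $u\ge h$. Let $H$ consist of $h$ such indices, and let $i(j)$ be the unique index serving $j\in H$.

Fix $j\in H$ and write $R=R_{i(j)}$. For every $x\in L_j$, some order of the realizer puts $b_{j,x}$ below $a_{j,x}$. By uniqueness, $R$ does so. Define
$$B_j=\{x\in L_j:a_{j,x}<_Rz\}.$$
If $x<_jy$, then $a_{j,x}<_Rb_{j,y}<_Ra_{j,y}$, so $B_j$ is downward closed. It contains $I_j$. If $y\in F_j$, then $z<_Rb_{j,y}<_Ra_{j,y}$, so $y\notin B_j$. Thus $B_j$ is a separator. The sequence $(B_j)_{j\in H}$ exists by $\Delta^0_1$ comprehension, using the finite function $j\mapsto i(j)$ as a parameter. ∎

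## 4. The strength of separation

**Theorem 4.1.** *For all $h\le n$, the statements $\mathsf L(n,h)$, $\mathsf L^-(n,h)$ and $\mathsf{WKL}\vee\mathsf S(n,h)$ are equivalent.*

Clearly $\mathsf L(n,h)$ implies $\mathsf L^-(n,h)$. The other two implications are Lemmas 4.2 and 4.4. Lemma 4.2 is a local version of [MV, Corollary 5.6].

**Lemma 4.2.** *$\mathsf{WKL}\vee\mathsf S(n,h)$ implies $\mathsf L(n,h)$.*

*Proof.* Let $(L_j,I_j,F_j)_{j<n}$ be given. A sequence of separators is described by the propositional conditions
$$x\in B_j\quad(x\in I_j),\qquad x\notin B_j\quad(x\in F_j),\qquad y\in B_j\to x\in B_j\quad(x<_jy).$$
Any finite set of these conditions is satisfied by the downward closures of the elements of the $I_j$ that it mentions. So $\mathsf{WKL}$ gives separators for all $j<n$.

Now assume $\mathsf S(n,h)$, and apply it to
$$\theta(j,x):\quad x\in L_j\ \wedge\ \forall i\in I_j\,(i\le_jx)\ \wedge\ \forall f\in F_j\,(x\le_jf).$$
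We obtain $H$ and $b$. From the finite set $W_b$ we can read off which $j\in H$ have a witness, and the least witness $x_j$ for each of them.

If $j\in H$ has a witness, put $B_j=\{y:y<_jx_j\}\cup(\{x_j\}\cap I_j)$. If it has none, every $y\in L_j$ satisfies exactly one of the $\Sigma^0_1$ conditions
$$\exists i\in I_j\ (y<_ji),\qquad\exists f\in F_j\ (f<_jy).$$
Let $B_j$ consist of the points satisfying the first. In both cases $B_j$ is a separator, and the definition is $\Delta^0_1$ uniformly in $j\in H$. ∎

For the reversal we first express a problem about strings as a separation instance.

**Lemma 4.3.** *From a sequence of finite binary strings $\rho_0\subseteq\rho_1\subseteq\cdots$, possibly eventually constant, one can uniformly compute a separation instance. From any weak separator for it, one can uniformly compute a function $G:\mathbb N\to2$ extending every $\rho_s$.*

*Proof.* Order binary strings by the midpoints of their dyadic intervals, and call this order $\lhd$. Thus $\sigma0\alpha\lhd\sigma\lhd\sigma1\beta$ for all $\sigma,\alpha,\beta$. Let $L=2^{<\mathbb N}\times\mathbb Z$, ordered lexicographically using $\lhd$, and put
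$$I=\{(\sigma,s):s\ge0,\ \sigma1\subseteq\rho_s\},\qquad F=\{(\tau,-t):t\ge0,\ \tau0\subseteq\rho_t\}.$$
If $(\sigma,s)\in I$ and $(\tau,-t)\in F$, then one of $\sigma1,\tau0$ is a proper initial segment of the other. Hence $\sigma1\subseteq\tau$ or $\tau0\subseteq\sigma$, and in either case $\sigma\lhd\tau$. So $(L,I,F)$ is a separation instance.

Let $B$ be a weak separator. If $\sigma1\subseteq\rho_s$, then $(\sigma,0)\in B$. If $\sigma0\subseteq\rho_s$, then $(\sigma,0)\notin B$. Define $G$ by primitive recursion:
$$G(k)=1\iff(G{\restriction}k,0)\in B.$$
Induction on $k\le|\rho_s|$ gives $G{\restriction}k=\rho_s{\restriction}k$. ∎

The next lemma is the main step. An infinite tree with no path lets a separator certify that an approximation will never change again.

**Lemma 4.4.** *$\mathsf L^-(n,h)$ and $\neg\mathsf{WKL}$ together imply $\mathsf S(n,h)$.*

*Proof.* Let $T$ be an infinite binary tree with no path, and let $\tau_s$ be its leftmost string of length $s$.

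Write $\theta(j,x)$ as $\forall y\,\theta_0(j,x,y)$ with $\theta_0$ bounded. Let $w_j(s)$ be the least $x<s$ such that $\forall y<s\ \theta_0(j,x,y)$, or $s$ if there is none. Then:

- **(a)** If $w_j(t)=x$ for all $t\ge s$, then $x$ is a witness for $j$.
- **(b)** If $j$ has a witness, then $w_j$ is eventually constant.

Statement (a) follows by considering all large $t$. For (b), take the least witness $x$, and use $\mathsf B\Sigma^0_1$ to bound counterexamples to $\theta(j,x')$ for all $x'<x$.

For $j<n$, let $\rho_{j,0}$ be the empty string and put
$$
\rho_{j,s+1}=\begin{cases}
\rho_{j,s}&\text{if }w_j(s+1)=w_j(s),\\
\rho_{j,s}{}^\frown\tau_s&\text{otherwise.}
\end{cases}
$$
By Lemma 4.3 and $\mathsf L^-(n,h)$, there are $H\subseteq[n]$ of size $h$ and a sequence $(G_j)_{j\in H}$ such that $G_j$ extends every $\rho_{j,s}$.

Call $s$ a *certificate for $j\in H$* if the $s$ bits of $G_j$ immediately after $\rho_{j,s}$ form a string outside $T$:
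$$\bigl\langle G_j(|\rho_{j,s}|+k):k<s\bigr\rangle\notin T.$$
This is a $\Delta^0_1$ relation of $j$ and $s$.

*If $s$ is a certificate for $j$, then $w_j$ is constant from $s$ onward.* Otherwise, let $t\ge s$ be least with $w_j(t+1)\ne w_j(t)$. Then $G_j$ extends $\rho_{j,t+1}=\rho_{j,s}{}^\frown\tau_t$. So the $s$ bits after $\rho_{j,s}$ form the string $\tau_t{\restriction}s\in T$, a contradiction.

*If $j\in H$ has a witness, then it has a certificate.* By (b), there is $\rho$ with $\rho_{j,s}=\rho$ for all large $s$. The function $k\mapsto G_j(|\rho|+k)$ is not a path through $T$. Hence every sufficiently large $s$ is a certificate.

By strong $\Sigma^0_1$ collection, choose $b$ so that every $j\in H$ with a certificate has one below $b$. If $j\in H$ has a witness, it therefore has a certificate $s<b$. By (a), $w_j(s)\le s<b$ is a witness for $j$. ∎

This completes the proof of Theorem 4.1.

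**Proof of Theorem B.** Combine Lemmas 3.1 and 3.2 with Theorem 4.1. ∎

**Lemma 4.5.** *If $k\ge1$ and $k(d+1)\le n$, then $\mathsf S(n,n-d)$ implies $\mathsf S(k,k)$.*

*Proof.* Apply $\mathsf S(n,n-d)$ to $\theta(j\bmod k,x)$. Each residue class has at least $d+1$ members in $[n]$, so it meets the resulting set $H$. The resulting bound therefore works for every $j<k$. ∎

**Proof of Theorem A.** By Theorem 4.1 and Lemma 2.1, $\mathsf{WKL}\vee\mathsf I\Sigma^0_2$ implies $\mathsf{LS}^*$. This implies $\mathsf{DB_p^+}$ by Lemma 3.1, and hence $\mathsf{DB_p}$.

Conversely, assume $\mathsf{DB_p}$ and $\neg\mathsf{WKL}$. Theorem B gives $\mathsf S(2k,2k-1)$ for every $k\ge1$. Lemma 4.5 gives $\mathsf S(k,k)$, and Lemma 2.1 gives $\mathsf I\Sigma^0_2$. The last assertion of the theorem follows from (1). ∎

## 5. The best bounds in weak systems

By Theorem B, it remains to analyze $\mathsf S(n,h)$.

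**Lemma 5.1.** *For each standard $c\ge1$, $\mathsf{RCA}_0+\mathsf B\Sigma^0_2$ proves $\forall n\ge1\ \mathsf S(n,n-\lceil n/c\rceil)$.*

*Proof.* Fix $n$ and $\theta$, and put $d=\lceil n/c\rceil$. Let $r\le c$ be greatest such that $|D_b|\ge rd$ for some $b$, and fix such a $b$. Since $c$ is standard, $r$ exists by a finite case distinction, without induction. As $(c+1)d>n$, we have $|D_{b'}|<(r+1)d$ for every $b'$. Hence
$$|D_{b'}\setminus D_b|<d\qquad\text{for all }b'\ge b.\tag{2}$$

We claim that there is $E\subseteq[n]$ with $|E|<d$ such that every $j\in[n]\setminus E$ with a witness lies in $D_b$. Otherwise, for every $E\subseteq[n]$ with $|E|<d$,
$$\exists x\ \exists j\in[n]\setminus(E\cup D_b)\ \ \theta(j,x).$$
The codes of these sets $E$ are bounded. By $\mathsf B\Sigma^0_2$, there is $b'\ge b$ such that $x$ can always be chosen below $b'$. By (2) we may take $E=D_{b'}\setminus D_b$. We then get $j\notin D_{b'}$ with a witness below $b'$, a contradiction.

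Now any $H\subseteq[n]\setminus E$ of size $n-d$ works, with the bound $b$. ∎

An *injective multifunction* from $[n]$ to $[h]$ is a relation that assigns at least one value in $[h]$ to each $j<n$, and never assigns the same value to two different arguments. The ranking argument in part 2 below follows [BCWWY, Lemma 2.4].

**Lemma 5.2.**

1. *If $h<n$ and $\mathsf S(n,h+1)$ holds, there is no $\Sigma^0_2$ injective multifunction from $[n]$ to $[h]$.*
2. *If $h,k\ge1$ and $\mathsf S(kh,h)$ fails, there is a $\Sigma^0_2$ injection $[k]\to[h]$.*

*Proof.* (1) Suppose $\exists u\,\psi(j,i,u)$ defines such a multifunction, with $\psi$ in $\Pi^0_1$. Let $\theta(j,\langle i,u\rangle)$ be $i<h\wedge\psi(j,i,u)$, and take $H$ and $b$ from $\mathsf S(n,h+1)$. Using $W_b$, send each $j\in H$ to the first coordinate of its least witness. This is a coded injection from a set of size $h+1$ into $[h]$, which is impossible.

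(2) Let $\theta$ be a counterexample to $\mathsf S(kh,h)$. Then $|D_b|<h$ for all $b$, since otherwise we could take $H\subseteq D_b$. Partition $[kh]$ into consecutive blocks $J_0,\dots,J_{k-1}$ of size $h$. Each block contains an index with a witness, since otherwise it could serve as $H$.

For $i<k$, let $(x_i,j_i)$ be the lexicographically least pair with $j_i\in J_i$ and $\theta(j_i,x_i)$. Put
$$E_i=\{j<kh:\exists x\ (\theta(j,x)\wedge(x,j)<_{\rm lex}(x_i,j_i))\},\qquad g(i)=|E_i|.$$
For each $i$, these objects can be computed from $W_b$ for any $b$ such that $D_b$ meets $J_i$. The statement "$w$ codes $W_b$" is the conjunction of a $\Pi^0_1$ and a $\Sigma^0_1$ formula. So $g$ is total on $[k]$ and has a $\Sigma^0_2$ graph.

We have $g(i)\le|D_{x_i+1}|<h$. By minimality, $j_i\notin E_i$. If $(x_i,j_i)<_{\rm lex}(x_{i'},j_{i'})$, then $E_i\cup\{j_i\}\subseteq E_{i'}$, so $g(i)<g(i')$. Thus $g$ is injective. ∎

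**Proof of Theorem C.**

(1) For standard $c$ and $n>c$, $\mathsf S(n,c)$ holds with $H=[c]$, by $c$ case distinctions. Apply Theorem B.

(2) By Lemma 5.2(1), $\forall c\,\exists n>c\ \mathsf S(n,c)$ implies $\mathsf{GPHP}(\Sigma^0_2)$. Conversely, suppose $c\ge1$ and there is no $\Sigma^0_2$ injection $[k]\to[c]$. Then $k\ge2$, and $\mathsf S(kc,c)$ holds by Lemma 5.2(2). The case $c=0$ is trivial. Theorem B now gives the stated equivalence.

For unprovability we use the classical model of Paris and Kirby [PK]; see also [HP, Section IV.1]. Let $N\models\mathrm{PA}$, let $a\in N$ be nonstandard, and let $M$ consist of the elements that are $\Sigma_2$-definable in $N$ from $a$. Then $M\prec_{\Sigma_2}N$ and $M\models\mathrm I\Sigma_1$.

Working in $M$ with a universal $\Pi_1$ formula, say that $e$ *names* $j$ if $j$ is the first coordinate of the least coded pair satisfying the $e$th $\Pi_1$ formula with parameter $a$. This relation is $\Sigma_2$. Each $e$ names at most one element, and each element of $M$ has a standard name. So for every $n\in M$ there is a $\Sigma_2$ injective multifunction from $[n]$ to $[a]$.

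Equip $M$ with its $\Delta_1$-definable sets. Then $\mathsf{WKL}$ fails, and $\mathsf S(n,a+1)$ fails for all $n>a$ by Lemma 5.2(1). By Theorem B, the statement in (2) fails for $c=a+1$.

(3) Combine Lemma 5.1 with Theorem B.

(4) The statement follows from $\mathsf{DB_p}$, and hence from $\mathsf{WKL}\vee\mathsf I\Sigma^0_2$. Conversely, assume the statement and $\neg\mathsf{WKL}$. Given $k\ge1$, take $c=3k$ and $n\ge c$ such that $\mathsf D(n,n+d)$ holds, where $d=\lceil n/c\rceil$. Theorem B gives $\mathsf S(n,n-d)$. Since
$$d+1\le n/c+2\le3n/c=n/k,$$
Lemma 4.5 gives $\mathsf S(k,k)$. So $\mathsf I\Sigma^0_2$ holds. Unprovability follows from (1) of Section 2. ∎

## 6. Removing a chain

We apply $\mathsf{FC}$ in two ways. The first gives $\mathsf{WKL}\vee\mathsf I\Sigma^0_2$. The second reduces $\mathsf{WKL}$ to a case that $\mathsf I\Sigma^0_2$ handles.

Both constructions use ordinal sums, in which every point of an earlier summand lies below every point of a later one. Realizers of size two for the summands, given uniformly, combine into a realizer of size two for the sum.

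The first construction varies the two-chain poset of [MV, Theorem 4.3].

**Lemma 6.1.** *$\mathsf{FC}$ implies $\forall n\,\mathsf L^-(n,n)$.*

*Proof.* Consider first a single instance $(L,I,F)$. Let $I^s$ be the downward closure in $L$ of the elements of $I$ with code less than $s$. Let $F^s$ be the upward closure of the elements of $F$ with code less than $s$. These sets exist uniformly, increase with $s$, and satisfy $I^s\cap F^t=\emptyset$ for all $s,t$.

Let $Y^0=\{x^0:x\in L\}$ and $Y^1=\{x^1:x\in L\}$ be disjoint copies of $L$, with union $Y$. Put
$$U_s=\{x^0:x\in F^s\}\cup\{x^1:x\in I^s\},\qquad V_s=\{x^0:x\in I^s\}\cup\{x^1:x\in F^s\}.$$
Define a poset on $Y\cup\{a_s,c_s:s\in\mathbb N\}$ whose strict comparabilities are exactly
$$a_t<a_s\ \text{ and }\ c_s<c_t\quad(s<t),\qquad a_s<y\quad(y\in U_s),\qquad y<c_s\quad(y\in V_s).$$
This relation is transitive, because $U_s$ and $V_s$ increase with $s$ and $U_s\cap V_t=\emptyset$ for all $s,t$. Note that $a_s$ and $c_s$ are incomparable.

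*Removing the chain $\{c_s:s\in\mathbb N\}$ leaves dimension at most two.* Suppose we have a linear order on $Y$ and final segments $Z_0\subseteq Z_1\subseteq\cdots$. We extend it to a linear order on $Y\cup\{a_s:s\in\mathbb N\}$ by keeping the $a_s$ decreasing and putting $a_s$ below $Z_s$ and above $Y\setminus Z_s$.

Do this for the order $Y^0+Y^1$ and for its reverse, using respectively the final segments
$$Z_s=\{x^0:x\in F^s\}\cup Y^1,\qquad Z'_s=Y^0\cup\{x^1:x\in I^s\}.$$
The two resulting orders are opposite on $Y$. Moreover, $Z_s\cap Z'_s=U_s$ and $Z_s\cup Z'_s=Y$. So they form a realizer.

Now let $(L_j,I_j,F_j)_{j<n}$ be given. Let $P$ be the ordinal sum of the corresponding posets, marking the points of the $j$th summand with a subscript $j$. The points $c_{j,s}$ form a chain $C$, and $\dim(P\setminus C)\le2$. By $\mathsf{FC}$, $P$ has a realizer $(R_i)_{i<m}$.

For each $j<n$ there is $i<m$ such that
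$$\forall s\quad c_{j,s}<_{R_i}a_{j,s}.\tag{3}$$
Otherwise, $\mathsf B\Sigma^0_1$ gives $t$ such that every $R_i$ puts $a_{j,s}$ below $c_{j,s}$ for some $s<t$. Since $a_{j,t}<_Pa_{j,s}$ and $c_{j,s}<_Pc_{j,t}$, every $R_i$ then puts $a_{j,t}$ below $c_{j,t}$. This contradicts their incomparability.

By bounded $\Pi^0_1$ comprehension, there is a finite function $j\mapsto i(j)$ choosing an index that satisfies (3). Define, uniformly in $j$,
$$B_j=\{x\in L_j:x_j^0<_{R_{i(j)}}x_j^1\}.$$
If $x\in I_j^s$, then $x_j^0<c_{j,s}<a_{j,s}<x_j^1$ in $R_{i(j)}$. If $x\in F_j^s$, then $x_j^1<c_{j,s}<a_{j,s}<x_j^0$ in $R_{i(j)}$. So each $B_j$ is a weak separator. ∎

A binary tree has *bounded width* if there is $m$ such that each level has at most $m$ nodes. A node $\sigma$ of a tree is *alive at $s$* if it has an extension of length $|\sigma|+s$ in the tree. It is *extendible* if it is alive at every $s$. Extendibility is $\Pi^0_1$. By $\mathsf B\Sigma^0_1$, an extendible node has an extendible extension on every later level.

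**Lemma 6.2.** *$\mathsf{FC}$ implies that every infinite binary tree has an infinite subtree of bounded width.*

*Proof.* Let $T$ be an infinite binary tree. For each nonempty finite $Y\subseteq T$, define a poset $P_Y$ as follows. Start with a copy of $Y$, as an antichain. If there is a stage at which exactly one member of $Y$ is alive, let $s$ be the least such stage. In that case add a point $c_{Y,s}$, incomparable with the surviving member and above all other members of $Y$. Since the name of this point includes $s$, the posets $P_Y$ are uniformly $\Delta^0_1$.

Let $P$ be their ordinal sum, in the order of the codes of the sets $Y$. The added points form a chain. Its complement is an ordinal sum of finite antichains, which has dimension at most two. So $P$ has a realizer $(R_i)_{i<m}$, with $m\ge1$.

For $|Y|>m$, let $\delta(Y)$ be the first member of $Y$ that is not the maximum of the copy of $Y$ in any $R_i$. We claim:
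$$\text{if $Y$ contains an extendible node, then so does }Y\setminus\{\delta(Y)\}.\tag{4}$$
Otherwise $\delta(Y)$ is the only extendible member of $Y$. By $\mathsf B\Sigma^0_1$, it is eventually the only member alive. So a point $c_{Y,s}$ was added. As $\delta(Y)$ is alive at every stage, it is the member incomparable with $c_{Y,s}$. Some $R_i$ therefore puts $c_{Y,s}$ below $\delta(Y)$. This makes $\delta(Y)$ the maximum of the copy of $Y$ in $R_i$, a contradiction.

Define finite sets $X_t$ by primitive recursion. Let $X_0$ contain just the empty string. To obtain $X_{t+1}$, start with the set $Y$ of all immediate successors in $T$ of members of $X_t$. Then repeatedly replace $Y$ by $Y\setminus\{\delta(Y)\}$ until $|Y|\le m$.

The statement that a finite set contains an extendible node is $\Pi^0_1$. By (4) and $\Pi^0_1$ induction, first along the deletions and then on $t$, every $X_t$ contains an extendible node. Thus $\{\sigma:\sigma\in X_{|\sigma|}\}$ is an infinite subtree of width at most $m$. ∎

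The next lemma is due to Simpson and Yokoyama [SY, Lemma 2.2]. We include its short proof.

**Lemma 6.3.** *$\mathsf I\Sigma^0_2$ implies that every infinite binary tree of bounded width has a path.*

*Proof.* The statement "some level has at least $r$ extendible nodes" is $\Sigma^0_2$. It holds for $r=1$ and fails beyond the width bound, so there is a greatest such $r$. Take a level with $r$ extendible nodes, and let $\sigma$ be one of them. By maximality, $\sigma$ has exactly one extendible extension on each later level. An extension of $\sigma$ is therefore extendible if and only if no other extension of $\sigma$ of the same length is. So the extendible extensions of $\sigma$ form a $\Delta^0_1$ set, which gives a path. ∎

**Proof of Theorem D.** Under $\mathsf{WKL}$, the chain removal theorem [MV, Corollary 4.5] gives $\mathsf{FC}$ with $m=4$.

Conversely, assume $\mathsf{FC}$. Lemma 6.1, Theorem 4.1 and Lemma 2.1 give $\mathsf{WKL}\vee\mathsf I\Sigma^0_2$. If $\mathsf I\Sigma^0_2$ holds, Lemmas 6.2 and 6.3 show that every infinite binary tree has a path. So $\mathsf{WKL}$ holds in either case. ∎

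**Remark 6.4.** With the hypothesis $\dim(P\setminus C)\le1$, the statement is provable in $\mathsf{RCA}_0$. In that case $P$ is the disjoint union of two chains $C$ and $C'$. The initial segments $\{c'\in C':c'<_Pc\}$ increase with $c\in C$. Inserting each $c$ at the corresponding cut of $C'$, while keeping the order of $C$, gives a linear extension. It puts $c$ below $c'$ whenever they are incomparable. Exchanging the roles of $C$ and $C'$ gives a second extension, and the two realize $P$.
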